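# TOMOGRAPHY OF QUANTUM NETWORKS WITH SOURCES OF UNBOUNDED DIMENSION: SPARSE APPROXIMATION AND COPY COMPLEXITY

Claude

*Autonomous unpublished manuscript*

In a quantum network, independent sources distribute entangled systems to $n$ nodes, and each node applies an arbitrary channel with an output of fixed dimension. We ask how many copies of the output are needed to learn it to trace norm error $\varepsilon$, when nothing bounds the dimension of the sources. For networks of bounded degree with bipartite or generalized GHZ sources, we show that the worst-case answer is $n\varepsilon^{-2}\exp\{\Theta(L/\ln L)\}$, where $L=\ln(n/\varepsilon)$, even if the network is unknown. On a $D$-dimensional grid the exponent is $\Theta(L^{D/(D+1)})$. The upper bounds come from a dimension-free approximation theorem: every source can be replaced by a signed hidden variable with $(n/\varepsilon)^{o(1)}$ selected values.

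**1. Introduction.** Network states describe what separated parties can prepare from independent sources of entanglement without communicating. They were introduced by Navascués et al. [20] and Kraft et al. [16]. Much of the later work shows that particular targets cannot be prepared in this way (e.g., Makuta, Ligthart and Augusiak [18]).

A basic difficulty is that the model comes with no finite list of parameters, because the sources may have any dimension. Classical sources can be reduced to finitely many values, although the bound of Rosset, Gisin and Wolfe [24] is exponential in $n$. Quantum sources admit no such reduction. Bell experiments are networks on four nodes (Fritz [10]), and no computable function of the alphabet sizes and the accuracy bounds the dimension needed to approximate a Bell correlation (Ji et al. [14]).

This paper determines the statistical size of the model. We do not try to recover the sources or the channels, which are not identifiable. Given $N$ copies of the output state $\rho$, we ask for an estimate $\hat\rho$ such that

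$$P[\|\hat\rho-\rho\|_1\le\varepsilon]\ge 2/3. \tag{1}$$

General tomography achieves (1) with exponentially many copies [11, 22]. The question is whether a bounded degree makes polynomially many copies sufficient, uniformly over the source dimensions. Two natural arguments for this fail.

EXAMPLE. First, local marginals do not determine a network state. Share an independent random sign along each edge of a spanning tree. Let node $v$ output $(I+m_vP_v)/2$, where $P_v$ is a Pauli matrix and $m_v$ is the product of the signs at $v$. The result is $2^{-n}(I+\bigotimes_vP_v)$, and all its proper marginals are maximally mixed.

Second, the independence relations of the network do not suffice. Take a complete binary tree with $\ell$ leaves and $n=2\ell-1$ nodes. For any $\theta:\{0,1\}^\ell\to\{\pm1\}$, put

$$\rho_\theta=2^{-n}\Big(I+\sum_y\theta(y)|y\rangle\langle y|\otimes Z^{\otimes(\ell-1)}\Big),$$

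with $y$ on the leaves. Any two disjoint sets of nodes with no edge between them are independent under $\rho_\theta$. A copy reveals $\theta$ at only one random point, so this family requires order $2^{n/2}$ copies for small fixed $\varepsilon$.

Earlier learning results restrict the preparation. Zhao et al. [25] bound the number of two-qubit gates. Huang et al. [13] treat shallow unitary circuits on qubits, and Hu et al. [12] treat shallow channel circuits that are locally reversible. Tensor network tomography (e.g., Caro, McHugh and Strelchuk [7]) assumes a bound on the bond dimension. Such bounds are known for thermal states of spin systems [17, 19], whose local terms have bounded dimension from the start. Becsi and Hoban [3] relate signed hidden variables in networks to tensor decompositions. We know of no earlier bound for network states that is uniform in the source dimensions and improves on general tomography.

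We show that almost linearly many copies suffice. The factor multiplying $n/\varepsilon^2$ is smaller than every power of $n/\varepsilon$ and larger than every power of $\ln(n/\varepsilon)$, and it is governed by the volume growth of the network. As in sparse regression (e.g., Jiang [15]), we control the fitted law through the entropy of approximating models that keep a few of many candidates.

Sections 2 and 3 define the model and its approximations. The results are stated in Sections 4 and 5 and proved in Section 6.

**2. Notation and framework.** Fix integers $q\ge2$ and $\Delta\ge3$. The letters $c,C,n_0$ denote positive constants that depend only on $q$ and $\Delta$ and may change between occurrences. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_1$ is the trace norm.

A *network* $G=(V,\mathcal E)$ has $n$ nodes and a family $\mathcal E$ of subsets of $V$, called sources. Each source has between $2$ and $\Delta$ nodes, and each node belongs to at most $\Delta$ sources. Two nodes are adjacent if they share a source. We assume that the resulting graph is connected, and distances refer to it.

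Source $e$ prepares a unit vector

$$\psi_e=\sum_{i=1}^{d_e}c_{e,i}|i\rangle^{\otimes e},\qquad c_{e,i}>0, \tag{2}$$

and sends one tensor factor to each of its nodes. The integers $d_e$ are arbitrary. Node $v$ applies a channel $\Phi_v$ from everything it receives to a system of dimension $q$. Let $\mathcal N(G)$ be the set of all resulting states

$$\rho=\Big(\bigotimes_v\Phi_v\Big)\Big(\bigotimes_e\psi_e\psi_e^\dagger\Big).$$

By purification and the Schmidt decomposition, (2) covers every bipartite source, pure or mixed. It also covers randomness shared by the nodes of a source. Let $\mathcal N_n$ be the union of $\mathcal N(G)$ over all networks on $n$ nodes.

For a set $\mathcal S$ of states, $N^*(\mathcal S,\varepsilon)$ is the least $N$ for which some measurement on $N$ copies achieves (1) for all $\rho\in\mathcal S$. The entropy $H(\mathcal S,\varepsilon)$ is the logarithm of the largest size of a subset whose pairwise trace norm distances exceed $\varepsilon$.

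Let $\beta(r)$ and $\beta_-(r)$ be the largest and smallest numbers of nodes in a ball of radius $r$. For $0<\varepsilon\le1/2$ and $L=\ln(n/\varepsilon)$, define

$$\Lambda(\varepsilon)=\min_{1\le r\le n}\{\beta(r)+L/r\},\qquad \Lambda_-(\varepsilon)=\min_{1\le r\le n}\{\beta_-(r)+L/r\},$$

where $r$ is an integer. Connectedness gives $\beta_-(r)\ge r$ for $r\le n$. Hence, for $K\ge1$,

$$2\sqrt L\le\Lambda_-(\varepsilon)\le\Lambda(\varepsilon),\qquad \Lambda(\delta)\le K\Lambda(\varepsilon)\ \text{ if }\ln(n/\delta)\le KL. \tag{3}$$

Also $\beta(r)\le\Delta^{2r}$. For any constant $C$, taking $r=\lceil4C\rceil$ shows that, for all large $n$ and all $\varepsilon$,

$$e^{C\Lambda(\varepsilon)}\le(n/\varepsilon)^{1/2}. \tag{4}$$

**3. A sparse specification.** A *$k$-valued model* on $G$ is an operator

$$\tilde\rho=\sum_{j\in\{1,\ldots,k\}^{\mathcal E}}\ \bigotimes_{v\in V}T_v(j_e:e\ni v), \tag{5}$$

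where each $T_v(\cdot)$ is a complex $q\times q$ matrix. It has at most $nq^2k^\Delta$ parameters. With bipartite sources, it is a tensor network operator of bond dimension $k$.

We do not require the matrices $T_v(\cdot)$ to be positive. For this reason, an approximation by (5) does not conflict with the absence of a dimension bound for physical sources.

**4. Copy complexity of network states.**

THEOREM 1. *Let $G$ be a network with $n\ge n_0$ nodes.*

(i) *For $0<\varepsilon\le1/2$,*
$$N^*(\mathcal N(G),\varepsilon)\le n\varepsilon^{-2}e^{C\Lambda(\varepsilon)},$$
*and the estimate can be taken in $\mathcal N(G)$.*

(ii) *For $2^{-n}\le\varepsilon\le1/2000$,*
$$N^*(\mathcal N(G),\varepsilon)\ge c\,n\varepsilon^{-2}e^{c\Lambda_-(\varepsilon)}.$$

For vertex-transitive networks $\Lambda=\Lambda_-$, so the exponents agree up to a constant factor. In the following corollaries, $n$ and $\varepsilon$ are as in (ii).

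COROLLARY 1. *When the network is unknown,*
$$N^*(\mathcal N_n,\varepsilon)=n\varepsilon^{-2}\exp\{\Theta(L/\ln L)\}.$$
*The lower bound already holds for a known binary tree.*

COROLLARY 2. *Let $G$ be a cubic grid or torus of fixed dimension $D\ge1$, with equal side lengths and a source on each edge. Then*
$$N^*(\mathcal N(G),\varepsilon)=n\varepsilon^{-2}\exp\{\Theta(L^{D/(D+1)})\}.$$

REMARK 1 (*Network Bell experiments*). A node may choose a setting at random, measure, and output the setting and the outcome. The upper bounds therefore apply to learning quantum network correlations in total variation, with no assumption on the devices.

REMARK 2 (*Chains with arbitrary environments*). Consider a circuit of nearest-neighbor channels of fixed depth $T$ on a line. Its sites have arbitrary dimensions, start in a product state and finally output one qubit each. Group the sites into blocks of length $2T$, and treat the past light cone of the gates crossing each block boundary as a source. The output is then a network state on a path, so $n\varepsilon^{-2}e^{O(\sqrt L)}$ copies suffice.

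**5. Approximation and entropy.** Theorem 1(i) follows from two structural results.

THEOREM 2 (Dimension-free approximation). *For every network $G$, every $\rho\in\mathcal N(G)$ and $0<\delta\le1/2$, there is a $k$-valued model $\tilde\rho$ on $G$ with*
$$\|\tilde\rho-\rho\|_1\le\delta,\qquad k\le e^{C\Lambda(\delta)}.$$

THEOREM 3 (Entropy). *For $n\ge n_0$ and $0<\varepsilon\le1/2$,*
$$H(\mathcal N(G),\varepsilon)\le ne^{C\Lambda(\varepsilon)}.$$
*For $\varepsilon$ as in Theorem* 1(ii), *we also have $H(\mathcal N(G),\varepsilon)\ge cne^{c\Lambda_-(\varepsilon)}$.*

The two terms in $\Lambda$ have different origins. A source influences distant nodes through $r$ successive shells, and each shell acts as a Hilbert–Schmidt operator. Keeping $J$ singular directions in each shell gains a factor $J^{-r/2}$, so $\ln J$ must be of order $L/r$. The directions depend on the outputs inside the ball, and these have $e^{O(\beta(r))}$ configurations.

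**6. Proofs.** We begin with a general tool that turns entropy bounds into measurements. It is a minimum distance rule with exponential weights, as in Bun et al. [6], normalized by the resolvent integral of Beigi and Tomamichel [4]. The analysis uses the connection between stability and gentle measurement (Aaronson and Rothblum [1]). The selection bound of Bădescu and O'Donnell [2] would give a larger power of $n$ here.

PROPOSITION 1. *Given finite-dimensional states $\rho_1,\ldots,\rho_M$, $M\ge2$, there is a measurement on $N$ copies whose outcome $\hat\jmath$ satisfies, under each $\rho_i^{\otimes N}$,*
$$\mathbf E\|\rho_{\hat\jmath}-\rho_i\|_1\le100\sqrt{(\ln M)/N}.$$

PROOF. Put $\eta=\sqrt{(\ln M)/N}$. We may assume $\eta\le1$. Let $O_{jk}$ be $\operatorname{sign}(\rho_k-\rho_j)$ minus its mean under $\rho_j$. Its mean under $\rho_k$ is $d_{jk}=\|\rho_j-\rho_k\|_1$. With a superscript for the copy, define

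$$A_{jk}=\eta\sum_{l=1}^NO_{jk}^{(l)},\qquad R_j=\sum_ke^{A_{jk}},\qquad X_j=R_j^{-1/4},\qquad\Gamma=\sum_jX_j^2.$$

The map $(U\phi)(j,t)=X_j(\Gamma+t)^{-1}\phi$, $t>0$, is an isometry, since $\int_0^\infty\Gamma(\Gamma+t)^{-2}dt=I$. The measurement applies $U$ and reads $j$.

*Removing one copy.* Fix $l$, and use primes for the same objects with the $l$th term omitted from every $A_{jk}$. Then $e^{-2\eta}R_j'\le R_j\le e^{2\eta}R_j'$. By the Löwner–Heinz inequality, $e^{-\eta}\Gamma'\le\Gamma\le e^\eta\Gamma'$, and $\|R_j^{-z}R_j'^{\,z}\|\le e^\eta$ for complex $|z|\le1/2$.

For a unit vector $\phi$, the analytic function $\langle\phi,R_j^{-z}R_j'^{\,z}\phi\rangle-1$ vanishes at $0$ and has real part at most $2\eta$ on this disc. By the Borel–Carathéodory inequality, its modulus at $z=1/4$ is at most $4\eta$. The norm is at most twice the numerical radius, so $\|X_jX_j'^{-1}-I\|\le8\eta$.

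The $(j,t)$ component of $U-U'$ is

$$(X_j-X_j')(\Gamma'+t)^{-1}+X_j(\Gamma+t)^{-1}(\Gamma'-\Gamma)(\Gamma'+t)^{-1}.$$

The first term defines a map of norm at most $8\eta$. For the second, use $\|\Gamma(\Gamma+t)^{-1}\|\le1$ and $\|\Gamma^{-1/2}(\Gamma'-\Gamma)\Gamma'^{-1/2}\|\le4\eta$. Its squared norm at $\phi$, summed over $j$, is at most $16\eta^2\|\Gamma'^{1/2}(\Gamma'+t)^{-1}\phi\|^2$. Integrating over $t$ gives $\|U-U'\|\le12\eta$.

*Bounding the risk.* Let $\sigma=\rho_i^{\otimes N}$. The observable $\bigoplus_j(O_{ji}^{(l)}-d_{ji})$ has norm at most $4$. Its mean in $U'\sigma U'^\dagger$ is zero, because $U'$ does not act on copy $l$. Its mean in $U\sigma U^\dagger$ is therefore at least $-96\eta$. If $a$ is the mean of $\bigoplus_jA_{ji}$ in $U\sigma U^\dagger$, summing over $l$ gives

$$a\ge\eta N(\mathbf E\,d_{\hat\jmath i}-96\eta).$$

Operator monotonicity gives $X_je^{A_{ji}/2}X_j\le I$ and $\Gamma^{-1}\le R_i^{1/2}$. By Jensen's inequality and Hoeffding's lemma,

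$$e^{a/2}\le M\operatorname{tr}(\sigma\Gamma^{-1})\le M(\operatorname{tr}\sigma R_i)^{1/2}\le M(Me^{N\eta^2/2})^{1/2}\le M^2.$$

Thus $a\le4N\eta^2$, and the result follows. □

The proof of Theorem 2 uses three lemmas. Fix $\rho\in\mathcal N(G)$. We first attach a classical variable $u_e$ to each source by selecting matrix units at random. For each pair $\alpha=(i,j)\in\{1,\ldots,d_e\}^2$, take

- a Bernoulli variable $\gamma_{e,\alpha}$ with mean $\pi_{e,\alpha}=c_{e,i}c_{e,j}$;
- a vector of signs $(\omega_{e,\alpha,v})_{v\in e}$, uniform among those with product $1$.

All these choices are independent. Let $u_e$ collect those belonging to $e$, and let $\mu_e$ be its law. We write $\mu[\cdot]$ for expectation under $\prod_e\mu_e$, $\|\cdot\|_p$ for the associated norms of scalar functions, and $u_S=(u_e)_{e\in S}$. Define

$$\xi_{e,v}=\sum_{\alpha=(i,j)}\gamma_{e,\alpha}\omega_{e,\alpha,v}|i\rangle\langle j|,\qquad F_v=\Phi_v\Big(\bigotimes_{e\ni v}\xi_{e,v}\Big).$$

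For fixed $e$ and $\alpha$, any proper subset of the signs is independent and uniform. Hence only terms with equal indices survive in $\mu[\bigotimes_{v\in e}\xi_{e,v}]$, and this mean is $\psi_e\psi_e^\dagger$. Consequently

$$\rho=\mu\Big[\bigotimes_vF_v\Big]. \tag{6}$$

For $W\subset V$, let $\partial W$ be the set of sources that meet both $W$ and its complement. Put $O_W=\mu[\bigotimes_{v\notin W}F_v\mid u_{\partial W}]$. The first lemma is related to the dimension-free bound on Bell violations for states of the form (2) (Briët et al. [5]).

LEMMA 1. *There is a constant $C_0\ge1$ such that the following hold for every $W\subset V$.*

(a) *If $f_v$ is any matrix entry of $F_v$, then $\|\prod_{v\in W}f_v\|_2\le C_0^{|W|}$.*

(b) *For every scalar function $Y$ of $u_{\partial W}$, the trace norm of $\mu[YO_W]$ is at most $C_0^{|W|}\|Y\|_2$.*

PROOF. If $\|Q\|\le1$ and $(c_I)$ is a nonnegative unit vector, then

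$$\sum_{I,J}c_Ic_J|Q_{JI}|^2\le\tfrac12\sum_{I,J}(c_I^2+c_J^2)|Q_{JI}|^2\le1. \tag{7}$$

(a) The adjoint of a channel is a contraction. Hence $f_v=\operatorname{tr}(Q\bigotimes_{e\ni v}\xi_{e,v})$ with $\|Q\|\le1$. Index the entries of $Q$ by $\boldsymbol\alpha=(\alpha_e)_{e\ni v}$. Given the $\gamma$'s, $f_v$ is a polynomial of degree at most $\Delta$ in independent signs, with second moment

$$\Sigma=\sum_{\boldsymbol\alpha}|Q_{\boldsymbol\alpha}|^2\prod_{e\ni v}\gamma_{e,\alpha_e}.$$

Hypercontractivity [21, Chapter 9] gives $\mu|f_v|^{2\Delta}\le C\mu[\Sigma^\Delta]$.

Expand $\mu[\Sigma^m]$, and sum over the last multi-index with the others fixed. Each of its coordinates either repeats one of at most $m-1$ earlier values or contributes a new factor $\pi_{e,\alpha_e}$. There are at most $m^\Delta$ such patterns. For each pattern the sum is at most $1$, by (7) applied to the block of $Q$ in which the repeated coordinates are fixed. Thus $\mu[\Sigma^m]\le(m!)^\Delta$, and $\|f_v\|_{2\Delta}\le C$.

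Finner's inequality [9] states that $\mu\prod_v|g_v|\le\prod_v\|g_v\|_\Delta$ when each independent variable enters at most $\Delta$ of the functions. Apply it to $g_v=|f_v|^2$.

(b) By duality and the Cauchy–Schwarz inequality, it suffices to bound $\|\operatorname{tr}(QO_W)\|_2$ for $\|Q\|\le1$. Apply the adjoint channels to $Q$, and take the partial expectation in the states of the sources disjoint from $W$. This gives a contraction $Q'$ with

$$\operatorname{tr}(QO_W)=\operatorname{tr}\Big(Q'\bigotimes_{e\in\partial W}\bigotimes_{v\in e\setminus W}\xi_{e,v}\Big).$$

All signs here are independent, because $e\setminus W\ne e$. The second moment is therefore the sum of the $|Q'_{\boldsymbol\alpha}|^2$ over $\boldsymbol\alpha=(\alpha_{e,v})$, weighted by one factor $\pi_{e,\alpha}$ for each distinct value $\alpha$ used at each source $e$.

Group the terms according to the partitions of the sets $e\setminus W$ into blocks of equal indices. There are at most $\Delta^{\Delta|\partial W|}\le\Delta^{\Delta^2|W|}$ groups. For each group, compress $Q'$ by the isometries $|i\rangle\mapsto|i\cdots i\rangle$ of its blocks. Inequality (7) then bounds its contribution by $1$. □

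The second lemma selects a few values of a hidden variable. It uses the random quadrature of Ermakov and Zolotukhin [8].

LEMMA 2. *Given functions $g_1,\ldots,g_m$ of $u_e$ and an integer $J\ge1$, there is a random complex measure $\nu_e$ with at most $J(m+1)$ atoms such that $\nu_e(g_l)=\mu_e(g_l)$ for all $l$, and*
$$\mathbf E|\nu_e(f)-\mu_e(f)|^2\le\|f\|_2^2/J\quad\text{for every }f.$$

PROOF. Let $\phi_1=1,\phi_2,\ldots,\phi_t$ be an orthonormal basis of the span of $1,g_1,\ldots,g_m$. Let $D(z)=\det(\phi_l(z_i))_{l,i\le t}$, and let $D_f$ be the same determinant with $f$ in place of $\phi_1$. Draw $z$ with probability $|D(z)|^2\prod_i\mu_e(z_i)/t!$.

The functional $f\mapsto D_f(z)/D(z)$ is a measure on $\{z_1,\ldots,z_t\}$ that agrees with $\mu_e$ on every $\phi_l$. By the Cauchy–Binet formula, the probabilities sum to $1$ and the mean of $D_f/D$ is $\mu_e(f)$. Its second moment is at most the Gram determinant of $f,\phi_2,\ldots,\phi_t$, which is at most $\|f\|_2^2$. Average $J$ independent draws. □

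Write $\lambda_e=\nu_e-\mu_e$, and let $\lambda_S$ denote integration of $u_S$ against $\prod_{e\in S}\lambda_e$. We draw the $\nu_e$ one after another, and the functions used in Lemma 2 may depend on earlier draws. Conditioning on the draws before the last member of $S$ and iterating gives, for every fixed function $Y$ of the hidden variables,

$$\mathbf E\|\lambda_SY\|_2^2\le J^{-|S|}\|Y\|_2^2. \tag{8}$$

Now fix an integer $r\ge1$ and put $b=\beta(2r+2)$. For a source $e$ and $1\le j\le r$, let $B_j(e)$ be the set of nodes at distance less than $j$ from $e$. A source in $\partial B_j(e)$ has its nodes at distances $j-1$ and $j$. Thus these $r$ cuts are disjoint, and none contains $e$.

Given a set $S$ of sources containing $e$, call $j$ *clean* if $\partial B_j(e)\cap S=\varnothing$. Let $j_1<\cdots<j_t$ be the clean indices. Put $I=B_{j_t}(e)$, or $I=\varnothing$ if $t=0$. Let $S(I)$ consist of the members of $S$ contained in $I$.

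LEMMA 3. *The measures can be drawn with at most $rJ^2e^{Cb}$ atoms each, so that* (8) *and the following property hold. For every $e$, every $S\ni e$ and every choice of entries $f_v$, the function*
$$h=\mu\Big[\prod_{v\in I}f_v\ \Big|\ u_{S(I)},u_{\partial I}\Big]$$
*is a sum $h'+h''$ of functions of the same variables, not depending on the draws, with*
$$\lambda_{S(I)}h'=0,\qquad\|h''\|_2\le C_0^{|I|}J^{-(t-1)/2}.$$

PROOF. If $t\le1$, take $h'=0$ and use Lemma 1(a). Otherwise put $D_0=B_{j_1}(e)$ and $D_a=B_{j_{a+1}}(e)\setminus B_{j_a}(e)$ for $1\le a<t$. Let $z_a$ be the variables on $\partial B_{j_a}(e)$, and define

$$\kappa_a=\mu\Big[\prod_{v\in D_a}f_v\ \Big|\ z_a,u_{S(D_a)},z_{a+1}\Big],$$

with $z_0$ absent. Lemma 1(a) gives $\|\kappa_a\|_2\le C_0^{|D_a|}$. Because the cuts are clean, the sets $S(D_a)$ partition $S(I)$.

For $a\ge1$, regard $\kappa_a$ as the kernel of an operator $K_a:L^2(z_a)\to L^2(u_{S(D_a)},z_{a+1})$. Its Hilbert–Schmidt norm is $\|\kappa_a\|_2$. Let $P_a$ project onto its leading $J$ right singular vectors, or onto all of them if there are fewer. Then

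$$\|K_a(1-P_a)\|\le C_0^{|D_a|}J^{-1/2}.$$

Extend these operators by the identity on the other variables. Independence of the sources gives $h=K_{t-1}\cdots K_1\kappa_0$. With $w_1=\kappa_0$ and $w_{a+1}=K_a(1-P_a)w_a$, we obtain

$$h=w_t+\sum_{a=1}^{t-1}K_{t-1}\cdots K_aP_aw_a.$$

Take $h''=w_t$, which has the required norm.

Expand $P_aw_a$ in the singular vectors. Its at most $J$ coefficients are functions $g$ of $u_T$, where $T=S(D_0)\cup\cdots\cup S(D_{a-1})$ contains $e$. The operators $K_a,\ldots,K_{t-1}$ do not act on $u_T$. It therefore suffices to arrange that $\lambda_Tg=0$ for all these pairs $(T,g)$.

List the pairs for all $e$, $S$ and choices of entries before drawing any measure. For a given $e$, the construction depends only on the entries in $B_r(e)$ and the members of $S$ that meet $B_r(e)$. It produces at most $2^{\Delta b}q^{2b}rJ$ pairs. A source $e'$ lies in $B_r(e)$ for at most $\Delta b$ sources $e$. Hence $e'$ belongs to $T$ for at most $rJe^{Cb}$ pairs on the list.

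When drawing $\nu_{e'}$, apply Lemma 2 to the functions $\lambda_{T\setminus\{e'\}}g$, for all pairs in which $e'$ is the last member of $T$. These functions are determined by the earlier draws, and the lemma gives $\lambda_Tg=0$. □

PROOF OF THEOREM 2. Replace every $\mu_e$ in (6) by the measure $\nu_e$ of Lemma 3. After absorbing the weights of each source into one of its nodes, we obtain a $k$-valued model with $k\le rJ^2e^{Cb}$. Expanding $\nu_e=\mu_e+\lambda_e$ gives

$$\tilde\rho-\rho=\sum_{\varnothing\ne S\subset\mathcal E}\rho_S,\qquad\rho_S=\mu\Big[\lambda_S\bigotimes_vF_v\Big].$$

*Localizing one term.* Fix $S$. Choose a maximal subset $Z\subset S$ whose members are at pairwise distance greater than $2r$. Let $W$ consist of the nodes within distance $2r+1$ of a member of $Z$. Then $|W|\le b|Z|$, and every member of $S$ is contained in $W$. For $e\in Z$, the sources meeting $B_r(e)$ are also contained in $W$, and these families are disjoint for different $e$.

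Let $x$ range over the $q^{2|W|}$ choices of entries $(f_v)_{v\in W}$, and let $E_x$ be the corresponding matrix unit. Then

$$\rho_S=\sum_xE_x\otimes\mu[(\lambda_SY_x)O_W],\qquad Y_x=\mu\Big[\prod_{v\in W}f_v\ \Big|\ u_S,u_{\partial W}\Big]. \tag{9}$$

*Using the clean cuts.* For $e\in Z$, let $I_e,t_e,h_e$ be as in Lemma 3. Put $W'=W\setminus\bigcup_eI_e$. Integrating first over the sources that lie inside the sets $I_e$ and are not in $S$, we get

$$Y_x=\mu\Big[\prod_{e\in Z}h_e\prod_{v\in W'}f_v\ \Big|\ u_S,u_{\partial W}\Big].$$

Let $Y_x''$ be the same expression with $h_e''$ in place of every $h_e$. The variables $u_{S(I_e)}$ occur only in $h_e$, so $\lambda_SY_x=\lambda_SY_x''$.

The functions $h_e''$ depend on disjoint sets of variables. Their product shares with $\prod_{v\in W'}f_v$ only the variables on the cuts $\partial I_e$. These cuts are disjoint from $S$ and from $\partial W$, so their variables are integrated out. The Cauchy–Schwarz inequality in those variables gives

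$$\|Y_x''\|_2\le\prod_{e\in Z}\|h_e''\|_2\cdot\Big\|\prod_{v\in W'}f_v\Big\|_2\le C_0^{|W|}J^{-\sum_e(t_e-1)/2}.$$

*Using the other cuts.* The set $S$ contains each $e\in Z$ and a member of each of its $r-t_e$ cuts that are not clean. All these sources are distinct, so $|S|\ge\sum_e(1+r-t_e)$. By (8),

$$\mathbf E\|\lambda_SY_x\|_2\le C_0^{|W|}J^{-r|Z|/2}.$$

Together with (9) and Lemma 1(b), this yields $\mathbf E\|\rho_S\|_1\le\{(qC_0)^{2b}J^{-r/2}\}^{|Z|}$.

*Summing.* A given $Z$ arises from at most $2^{\Delta b|Z|}$ sets $S$. With $C_1=2^\Delta(qC_0)^2$, and since $|\mathcal E|\le\Delta n$,

$$\mathbf E\|\tilde\rho-\rho\|_1\le(1+C_1^bJ^{-r/2})^{\Delta n}-1.$$

Take $J=\lceil(2\Delta nC_1^b/\delta)^{2/r}\rceil$. The right side is then at most $e^{\delta/2}-1\le\delta$. Some draw therefore has error at most $\delta$, and

$$\ln k\le\ln r+C\{\beta(2r+2)+\ln(n/\delta)/r\}.$$

Finally, let $r_0$ attain the minimum in $\Lambda(\delta)$, and take $r=\max\{1,\lfloor r_0/2\rfloor-1\}$. Then $r_0/5\le r\le r_0\le\beta(r_0)$ and $\beta(2r+2)\le\Delta^8+\beta(r_0)$. Hence $\ln k\le C\Lambda(\delta)$. □

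PROOF OF THE UPPER BOUND IN THEOREM 3. The parameters in (5) are not bounded, so we count dimensions instead of discretizing them. Let $\rho_1,\ldots,\rho_M\in\mathcal N(G)$, $M\ge2$, have pairwise distances greater than $\varepsilon$. Suppose first that $\ln M\le n^2/\varepsilon$.

Put $t=\lceil(800/\varepsilon)^2\ln M\rceil$. By Proposition 1 and Markov's inequality, there is a measurement $(\Pi_j)$ with $\operatorname{tr}(\Pi_i\rho_i^{\otimes t})\ge7/8$ for all $i$. Apply Theorem 2 with $\delta=1/(4t)$, padding with zeros to obtain a common $k$. Then

$$\|\tilde\rho_i^{\otimes t}-\rho_i^{\otimes t}\|_1\le(1+\delta)^t-1<1/2.$$

Each row of the matrix $(\operatorname{tr}\Pi_j\tilde\rho_i^{\otimes t})_{i,j}$ is within $3/4$ in $\ell_1$ of the corresponding row of the identity. The matrix is thus invertible, and the operators $\tilde\rho_i^{\otimes t}$ are linearly independent.

These operators are values of a single polynomial map in at most $nq^2k^\Delta$ variables, of degree at most $t$ in each. They lie in the span of its coefficients. Hence

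$$\ln M\le nq^2k^\Delta\ln(t+1).$$

Since $\ln(n/\delta)\le CL$, (3) gives $\ln M\le ne^{C\Lambda(\varepsilon)}$.

By (4), this bound is less than $n^2/\varepsilon-1$ for $n\ge n_0$. A family with $\ln M>n^2/\varepsilon$ would contain a subfamily of size $\lfloor e^{n^2/\varepsilon}\rfloor$, which is therefore impossible. □

PROOF OF THEOREM 1(i). Put $\delta=(\varepsilon/n)^5$, and take a largest $\delta$-separated family $\rho_1,\ldots,\rho_M$ in $\mathcal N(G)$. Apply Proposition 1 with $N=\lceil(2000/\varepsilon)^2\ln M\rceil$. Theorem 3 and (3) give $N\le n\varepsilon^{-2}e^{C\Lambda(\varepsilon)}$. By (4), for $n\ge n_0$,

$$N\delta\le C\varepsilon^{-2}n^{3/2}\delta^{1/2}\le1/5.$$

The true state is within $\delta$ of some $\rho_i$. Under $\rho_i^{\otimes N}$, the output is within $\varepsilon/2$ of $\rho_i$ with probability at least $9/10$. Replacing $\rho_i^{\otimes N}$ by $\rho^{\otimes N}$ changes this probability by at most $N\delta/2\le1/10$. This proves (1). □

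PROOF OF THE LOWER BOUNDS IN THEOREMS 1 AND 3. Write $\Lambda_-=\Lambda_-(\varepsilon)$, and put

$$r=\lceil2L/\Lambda_-\rceil,\qquad s=\max\{1,\lfloor\Lambda_-/48\rfloor\}.$$

Since $L\le2n$, (3) gives $r\le n$. Hence $\beta_-(r)\ge\Lambda_--L/r\ge\Lambda_-/2\ge s$. For large $n$ we have $\Lambda_-\le\Delta^2+L\le2L$, so either $s=1$ or $s(r+1)\le L/8$.

*Finding disjoint trees.* Take a maximal family of disjoint rooted trees in the adjacency graph, each with $s$ nodes and depth at most $r$. Let $m$ be their number. By maximality, every uncovered node is within distance $r$ of a covered node. It is therefore joined, by an uncovered path of length less than $r$, to one of the at most $\Delta^2ms$ uncovered neighbors of the trees. Again by maximality, each such neighbor reaches fewer than $s$ nodes in this way. Thus

$$m\ge n/(2\Delta^2s^2).$$

*A state on one tree.* Let $D_v$ consist of $v$ and its descendants. Node $v$ has an independent uniform string $y_v\in\{0,1\}^{D_v}$. Unless $v$ is the root, it shares this string and an independent uniform sign with its parent. Sources of the form (2) supply this randomness when they are measured in the standard basis.

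Let $m_v$ be the product of the signs on the tree edges at $v$, multiplied by the indicator that $y_v$ restricts to $y_w$ for each child $w$. At the root, multiply also by $\theta(y_v)$, for a function $\theta:\{0,1\}^s\to[-1,1]$. Node $v$ outputs the qubit state $(I+m_vP)/2$, where $P$ is the Pauli matrix $X$ or $Z$ according to the bit $y_v(v)$.

Expand the tensor product of the outputs. Averaging the signs removes every term except the empty product and the full product. The resulting state is

$$2^{-s}\Big(I+p\sum_{y\in\{0,1\}^s}\theta(y)P_y\Big),\qquad p=\prod_v2^{-|D_v|},$$

where $P_y\in\{X,Z\}^{\otimes s}$. We have $p\ge2^{-s(r+1)}$, and $p=1/2$ if $s=1$. In both cases $p\ge e^{-L/8}$ and $s\le e^{L/8}$ for large $n$.

Put $\eta=40\varepsilon/\sqrt m$. Then $\eta\le57\Delta se^{-L/2}\le p$ for $n\ge n_0$. Given any signs $\zeta=(\zeta_{g,y})$, we may thus use $\theta(y)=\eta2^{-s/2}\zeta_{g,y}/p$ on tree $g$. Let the uncovered nodes output a fixed state. On the covered nodes we obtain

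$$\rho_\zeta=2^{-ms}\prod_{g=1}^m(I+\eta A_g),\qquad A_g=2^{-s/2}\sum_y\zeta_{g,y}P_y^{(g)}.$$

*Separation.* Let $\tau$ be the normalized trace, $|A|_p=(\tau|A|^p)^{1/p}$ and $A_\zeta=\sum_gA_g$. For uniform signs, $\mathbf E\,\tau(A_\zeta^4)\le3m^2$. Hence at least half of the sign vectors satisfy $|A_\zeta|_4^4\le6m^2$.

By Hoeffding's inequality and greedy selection, this half contains a family of size $M\ge\frac12e^{m2^s/8}$ whose members differ pairwise in at least a quarter of their coordinates. For two members, $B=A_\zeta-A_{\zeta'}$ satisfies $|B|_2^2\ge m$ and $|B|_4^2\le10m$. Hölder's inequality gives

$$|B|_1\ge|B|_2^3/|B|_4^2\ge\sqrt m/10.$$

The terms of order at least two in $\prod_g(I+\eta A_g)$ are orthogonal. Their sum has squared $|\cdot|_2$ norm $(1+\eta^2)^m-1-m\eta^2\le(40\varepsilon)^4$. Therefore

$$\|\rho_\zeta-\rho_{\zeta'}\|_1\ge4\varepsilon-3200\varepsilon^2>2\varepsilon.$$

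Since $\ln M\ge cn2^s/s^2\ge cne^{c\Lambda_-}$, this proves the lower bound in Theorem 3.

*Information.* The relative entropy of $\rho_\zeta$ with respect to the maximally mixed state is at most

$$\ln(2^{ms}\operatorname{tr}\rho_\zeta^2)=m\ln(1+\eta^2)\le1600\varepsilon^2.$$

An estimate satisfying (1) identifies a uniformly chosen member of the family with probability at least $2/3$. The Holevo bound and Fano's inequality give $1600N\varepsilon^2\ge\frac23\ln M-\ln2$. This proves Theorem 1(ii). □

PROOF OF COROLLARIES 1 AND 2. There are at most $(n+1)^{\Delta^2n}$ networks. By (3), the upper bound in Theorem 3 therefore holds for $\mathcal N_n$, with $\Delta^{2r}$ in place of $\beta(r)$. The proof of Theorem 1(i) then applies unchanged. Taking $r=\max\{1,\lfloor\ln L/(4\ln\Delta)\rfloor\}$ gives $\Lambda\le CL/\ln L$.

For the lower bound, use the binary tree on $n$ nodes in which every level except the last is full. It satisfies $\beta_-(2j)\ge\min\{n,2^j\}$. If $r\ge2\log_2L+2$, then $\beta_-(r)\ge L/2$. Otherwise $L/r\ge cL/\ln L$. Hence $\Lambda_-\ge cL/\ln L$.

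On the grid and the torus, both $\beta(r)$ and $\beta_-(r)$ have order $\min\{r^D,n\}$. Since $L\le2n$, both $\Lambda$ and $\Lambda_-$ have order $L^{D/(D+1)}$. □

**7. Discussion.** Allowing sources of unlimited dimension raises the copy complexity of a bounded-degree network only by a subpolynomial factor over $n/\varepsilon^2$. Our lower bound uses only shared randomness. Unlimited entanglement therefore changes the exponent in Corollaries 1 and 2 by at most a constant factor, which we have not determined.

The results concern the number of copies. The measurement acts jointly on them, and we make no claim about its running time. Independence of the sources is also necessary. A single unbounded variable shared by all nodes would generate every classical distribution on the outputs.

The main case left open is that of arbitrary entangled sources shared by three or more nodes. The form (2) is used only in (6) and Lemma 1, so any other sources with such a representation obey the same upper bounds. General tripartite states admit unbounded Bell violations (Pérez-García et al. [23]), which suggests that they require a different representation.
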